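\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fib}{fib}

\title{Cobordism groups of dihedral branched covers in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
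For all $n\ge1$ and $k\ge3$, we determine the cobordism group of $D_n$-covers of $S^k$ with oriented branch set, in terms of the homotopy groups of $S^3$ and of explicit wedges of Moore spaces. The answer takes four forms, according to $\gcd(n,8)$. For $k=3$ and $n$ even the group is infinite, and a linking number together with a Seifert form invariant classifies its elements. This extends, and for even $n$ corrects, a theorem of Bais and Kjuchukova. For possibly non-orientable branch sets we determine the group when $k=3$ or $4\nmid n$, and away from the prime $2$ in general.
\end{abstract}

\section{Introduction}

A $D_n$-cover of $S^k$ is a regular branched cover with group the dihedral group of order $2n$, whose branch set is a smooth submanifold and whose meridians act as reflections (Definition~\ref{def:cover}). Up to cobordism over $S^k\times I$, these covers form an abelian group. We write $\Cob_{D_n}(S^k)$ for this group when all branch sets are oriented, and $\Cob^{\leftrightarrow}_{D_n}(S^k)$ when they are not required to be orientable.

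Groups of this kind are homotopy groups of classifying spaces, by work of Brand \cite{B} and of Hilden and Little \cite{HL}, who treated $n=3$ in dimensions up to $5$. Building on \cite{CS} and \cite{KO}, Bais and Kjuchukova \cite{BK} studied $k=3$ for all $n$, using an invariant $\kappa_n$ with values in $\Z_{2n}$. Their main theorem states that $\Cob_{D_n}(S^3)$ is $\Z_n$ for $n$ odd and $\Z_{2n}$ for $n$ even, and that $\Cob^{\leftrightarrow}_{D_n}(S^3)\cong\Z_n$. We determine $\Cob_{D_n}(S^k)$ for every $n$ and every $k\ge3$. In doing so, we find that the second of these three statements has to be corrected.

Let $P^i(q)=S^{i-1}\cup_q e^i$ be the Moore space, let $\pi_k(S^3;\Z_q)=[P^k(q),S^3]$, and set
\[
\cP_q=\bigvee_{j\ge2}P^{2j+1}(q),\qquad \cQ_q=\bigvee_{i\ge5}\bigl(P^i(q)\vee P^i(q)\bigr).
\]

\begin{thm}\label{thm:A}
For all $n\ge1$ and $k\ge3$,
\[
\Cob_{D_n}(S^k)\cong
\begin{cases}
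\pi_k(S^3;\Z_n)\oplus\pi_k(\cP_n) & n\text{ odd},\\
\pi_k(S^3;\Z_{n/2})\oplus\pi_k(S^3\vee\cQ_{n/2}) & n\equiv2\pmod4,\\
\pi_k(S^3;\Z_{n/4})\oplus\pi_k(S^3\vee P^3(2)\vee\cQ_{n/4}) & n\equiv4\pmod8,\\
\pi_k(S^3;\Z_{2n})\oplus\pi_k(S^3\vee\cQ_{n/2}) & n\equiv0\pmod8.
\end{cases}
\]
In particular, the group is finite unless $k=3$ and $n$ is even.
\end{thm}

Unstable homotopy groups cannot be avoided in such a formula, since for $n=2$ the group is $\pi_k(S^3)$. In low dimensions the theorem reads as follows.

\begin{corollary}\label{cor:table}
Write $m=n/2$ when $n$ is even. The groups $\Cob_{D_n}(S^k)$ for $k=3,4,5$ are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
 & k=3 & k=4 & k=5\\ \hline
n\text{ odd} & \Z_n & \Z_n & 0\\
n\equiv2\pmod4 & \Z\oplus\Z_{n/2} & \Z_m^2\oplus\Z_2 & \Z_m^2\oplus\Z_2\\
n\equiv4\pmod8 & \Z\oplus\Z_{n} & \Z_m^2\oplus\Z_4 & \Z_m^2\oplus\Z_2^4\\
n\equiv0\pmod8 & \Z\oplus\Z_{2n} & \Z_m^2\oplus\Z_2^2 & \Z_m^2\oplus\Z_2^5
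\end{array}
\]
\end{corollary}

In dimension $3$ we also obtain generators and complete invariants. For $n$ even the reflections form two conjugacy classes, which divide a branch link into two sublinks. Let $\ell\in\Z$ be the linking number of these sublinks.

\begin{thm}\label{thm:B}
For $n=2m$, the pair $(\ell,\kappa_n)$ defines an isomorphism
\[
\Cob_{D_n}(S^3)\cong\{(a,b)\in\Z\oplus\Z_{2n}\mid a+mb\equiv0\pmod 4\}.
\]
The group is generated by the colored links $\sT'$ and $\sH$ of Example~\ref{ex:links}, subject to the single relation $2n[\sT']+m^2[\sH]=0$. For every $n\ge1$, the reduction of $\kappa_n$ is an isomorphism $\Cob^{\leftrightarrow}_{D_n}(S^3)\cong\Z_n$.
\end{thm}

\begin{remark}
The discrepancy with \cite{BK} can be seen directly. For $n$ even, the colored $(2,n)$-torus link has $\ell=n/2$, so it has infinite order. The statement that fails is \cite[Proposition~4.1]{BK}, according to which $\kappa_n=0$ forces a cover to bound. The last assertion of Theorem~\ref{thm:B} is stated in \cite{BK}. We give a new proof because the original one uses that proposition.
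\end{remark}

Our last result concerns non-orientable branch sets in higher dimensions. Here $MO(2)$ is the Thom space of the universal plane bundle.

\begin{thm}\label{thm:C}
Let $k\ge3$ and $n=2^rq$ with $q$ odd. Then
\[
\Cob^{\leftrightarrow}_{D_n}(S^k)\cong\Cob^{\leftrightarrow}_{D_{2^r}}(S^k)\oplus
\begin{cases}
\pi_k(P^4(q)) & r=0,\\
\pi_k\bigl(\bigvee_{j\ge1}P^{3j+1}(q)\bigr) & r\ge1.
\end{cases}
\]
The first summand is $\pi_k(MO(2))$ for $r=0$ and $\pi_k(MO(2)\vee MO(2))$ for $r=1$.
\end{thm}

We do not determine the $2$-torsion of the first summand when $r\ge2$ and $k\ge4$.

Closely related groups appear in quandle theory. For odd $n$, Hatakenaka and Nosaka \cite{HN} showed that the bordism group of Fox $n$-colored link diagrams is $\Z_n$. Nosaka obtained an analogue for surfaces when $n$ is an odd prime, and a general rank formula which already predicts rank one in Theorem~\ref{thm:B}; see \cite[Corollary~3.7 and Theorem~3.1]{N1}. More recently he described rack spaces of finite connected quandles in all degrees, at primes not dividing the order of a stabilizer \cite{N2}. The first line of Theorem~\ref{thm:A} is close to what that description yields in combination with \cite{C} and \cite{CMN}. The main new content here is the case of even $n$, where the dihedral quandle is disconnected and the difficulty lies at the prime $2$.

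Our method is to fiber the classifying space over $BU(2)$. The fiber is a finite $5$-complex, small enough for its attaching maps to be computed. The use of a linear representation to reduce to a finite complex follows F.~Cohen's study of plus constructions of finite groups \cite{C}.

\subsection{Paper organization}
Section~\ref{sec:prelim} sets up the classifying spaces and lists the homotopy theory we use. Section~\ref{sec:inv} treats the invariants $\ell$ and $\kappa_n$. The finite complex is analyzed in Section~\ref{sec:model}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:C} in Section~\ref{sec:nonor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dihedral covers and their classifying spaces}

We regard $D_n$ as a subgroup of $O(2)\subset U(2)$, generated by reflections $s,t$ whose product $y=st$ has order $n$. The conjugacy classes of reflections are represented by $R=\{s\}$ for $n$ odd and by $R=\{s,t\}$ for $n$ even.

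\begin{definition}\label{def:cover}
A \emph{$D_n$-cover} of a compact manifold consists of a proper smooth submanifold of codimension two, the \emph{branch set}, and an isomorphism class of principal $D_n$-bundles on its complement, whose monodromy $\rho$ takes each meridian to a reflection. We also call $\rho$ a \emph{coloring}; it need not be onto. Two covers of $S^k$ are \emph{cobordant} if they are the two ends of a cover of $S^k\times I$. The cobordism classes form the group $\Cob^{\leftrightarrow}_{D_n}(S^k)$ under split union. Requiring all branch sets to be compatibly oriented gives $\Cob_{D_n}(S^k)$.
\end{definition}

For $k=3$ these are the groups of \cite{BK}. Let $C=D_n\cap\{\pm I\}$, which has order $2$ for $n$ even and is trivial otherwise. For a reflection $c$, let $U_c\subset U(2)$ be the circle subgroup fixing the $(+1)$-eigenline of $c$ pointwise. It contains $c$. Put
\[
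Z_c=\langle c\rangle\times C\ \subset\ \Gamma_c=U_c\times C .
\]
Then $Z_c$ is the centralizer of $c$ in $D_n$. Let $X_n$ be the union, along $BD_n$, of the double mapping cylinders of
\begin{equation}\label{eq:X}
BD_n\longleftarrow BZ_c\longrightarrow B\Gamma_c,\qquad c\in R.
\end{equation}
Define $X_n^{\leftrightarrow}$ in the same way from $BD_n\leftarrow B(V\times C)\to B(O(2)\times C)$. Here $V=O(1)\times O(1)$ maps onto $\langle c\rangle$ through its first factor. The next statement is the construction of \cite{B,HL}, adapted to our setting.

\begin{proposition}\label{prop:PT}
The spaces $X_n$ and $X_n^{\leftrightarrow}$ are simply connected. For $k\ge2$,
\[
\Cob_{D_n}(S^k)\cong\pi_k(X_n),\qquad \Cob^{\leftrightarrow}_{D_n}(S^k)\cong\pi_k(X^{\leftrightarrow}_n).
\]
\end{proposition}

\begin{proof}
By van Kampen's theorem, each fundamental group is the quotient of $D_n$ by the normal closure of $R$, which is trivial.

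The mapping cylinder of $BZ_c\to B\Gamma_c$ is an oriented disk bundle, and the boundary of a fiber maps to $c\in\pi_1(BD_n)$. A map to $X_n$ transverse to the zero sections therefore induces a $D_n$-cover with oriented branch set.

Conversely, take a cover and a component $B$ of its branch set with meridians conjugate to $c\in R$. Restrict the $D_n$-bundle to the normal circle bundle of $B$, and let $E_c$ be the set of points at which the holonomy around the circle is exactly $c$. This is a principal $Z_c$-bundle. Rotation of the circles lifts to a flow on $E_c$ which commutes with $Z_c$ and equals $c$ at time $2\pi$. Thus $E_c\to B$ is a principal bundle with group $(\mathbb R\times Z_c)/\langle(2\pi,c)\rangle\cong\Gamma_c$. Its classifying map sends a tubular neighborhood of $B$ to the disk bundle over $B\Gamma_c$. We extend over the exterior of the branch set by a classifying map of the $D_n$-bundle. The same procedure works on $S^k\times I$ relative to the boundary. Hence the two constructions are inverse bijections between cobordism classes and homotopy classes, and split union corresponds to addition.

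Without orientations, $E_c$ is still defined because $c=c^{-1}$. Its structure group is now $O(2)\times C$, acting on the normal circle as $O(2)$ acts on $\RP^1$. The stabilizer of a point is $V\times C$, and the rest of the argument is unchanged.
\end{proof}

These spaces have finite type, so the cobordism groups are finitely generated. They are therefore determined by their tensor products with $\Z[\frac12]$ and with $\Z_{(2)}$.

Suppose that $n'$ divides $n$ and has the same parity. The surjection $D_n\to D_{n'}$ with $s\mapsto s$ and $t\mapsto t$ maps $C$ to $C$. Together with the identity on the factors $U_c\cong S^1$ and $O(2)$, it induces maps $X_n\to X_{n'}$ and $X^{\leftrightarrow}_n\to X^{\leftrightarrow}_{n'}$.

\begin{lemma}\label{lem:two}
If $n/n'$ is odd, these two maps induce isomorphisms on $\pi_*\otimes\Z_{(2)}$.
\end{lemma}

\begin{proof}
The kernel of $D_n\to D_{n'}$ has odd order, and all the other groups involved are mapped isomorphically. By Mayer--Vietoris, both maps are $\Z_{(2)}$-homology equivalences of simply connected spaces.
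\end{proof}

\subsection{Homotopy fibers}
We write $\fib(g)$ for the homotopy fiber of $g$, and $\eta$ for the Hopf map and its suspensions. We use the following standard facts.
\begin{itemize}
\item[(F1)] Given a homotopy pushout square of spaces over a fixed base, the homotopy fibers over that base form a homotopy pushout square \cite{P}.
\item[(F2)] If $K$ is a simply connected suspension and $i\ge2$, the fiber of the pinch map $K\vee S^i\to S^i$ is $\bigvee_{j\ge0}\Sigma^{j(i-1)}K$. Its $j$-th summand maps to $K\vee S^i$ by the $j$-fold iterated Whitehead product of the inclusion of $K$ with the inclusion of $S^i$; see \cite{G} and \cite[Chapter~4]{Ne}.
\item[(F3)] The fiber $S^3\{d\}$ of a degree $d$ self-map of $S^3$ satisfies $\pi_{k-1}(S^3\{d\})\cong\pi_k(S^3;\Z_d)$. Indeed, this map is homotopic to the $d$-th power map of $S^3\simeq\Omega BS^3$, whose fiber is the space of based maps $P^2(d)\to BS^3$.
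\end{itemize}

\begin{lemma}\label{lem:split}
Let $\iota\colon S^3\to F$ admit a retraction $p\colon F\to S^3$, and let $f$ represent $d\iota\in\pi_3(F)$. Then for $k\ge3$,
\[
\pi_{k-1}(\fib f)\cong\pi_k(S^3;\Z_d)\oplus\pi_k(\fib p).
\]
\end{lemma}

\begin{proof}
Take $f$ to be a degree $d$ map followed by $\iota$. In the fibration sequence $\fib(f)\to\fib(pf)\to\fib(p)$, the middle term is $S^3\{d\}$, and $\iota$ induces a right inverse of the first map. The long exact sequence therefore breaks into split short exact sequences. Now apply (F3).
\end{proof}

\section{Cobordism invariants in dimension three}\label{sec:inv}

Let $(L,\rho)$ be a colored oriented link, $S$ a connected Seifert surface, and $A$ its symmetrized Seifert form. Loops in $S^3\setminus S$ have linking number zero with $L$, so $\rho$ takes them to rotations. By Alexander duality there is a class $\beta\in H_1(S)$, unique modulo $n$, with
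\[
\rho(u)=y^{\lk(\beta,u)}\quad\text{for all loops }u\subset S^3\setminus S .
\]
The two push-offs of a loop on $S$ are conjugate by a meridian, so their monodromies are mutually inverse. Hence $A(\beta,\cdot)\equiv0\pmod n$. The class $\beta$ is that of the characteristic link of \cite{CS,BK}, and the invariant of \cite{BK} is
\[
\kappa_n(L,\rho)=\tfrac1nA(\beta,\beta)\in\Z_{2n}.
\]
The following lemma is due to Bais and Kjuchukova \cite[Section~5]{BK}. We include a short independent proof.

\begin{lemma}\label{lem:kappa}
The invariant $\kappa_n$ is a homomorphism $\Cob_{D_n}(S^3)\to\Z_{2n}$. Its reduction modulo $n$ is a homomorphism $\Cob^{\leftrightarrow}_{D_n}(S^3)\to\Z_n$.
\end{lemma}

\begin{proof}
Let $W\subset S^3\times I$ be a colored surface joining $L_0$ to $L_1$, and choose $S_i,A_i,\beta_i$ as above. Cap off both ends by $4$-balls containing pushed-in copies of the $S_i$. This gives a closed surface $\widehat W\subset S^4$, whose double branched cover decomposes as $N=N_0\cup N_W\cup N_1$. On the double cover of the complement of $W$, the monodromy has values in $\langle y\rangle$ and kills the squares of meridians. It thus defines a class $\chi\in H^1(N_W;\Z_n)$.

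The manifold $N_i$ consists of two $4$-balls glued along a neighborhood of $S_i$. Coning a curve in both balls identifies $H_1(S_i)$ with $H_2(N_i)$. The intersection form becomes $A_i$, with opposite signs at the two ends \cite{GL}. Consider
\[
\delta\chi\in H^2(N,N_W;\Z_n)\cong H_2(N_0;\Z_n)\oplus H_2(N_1;\Z_n).
\]
Fix one of the two balls of $N_i$. The cone in it on a loop $u\subset S^3\setminus S_i$ meets the class of $\gamma\in H_1(S_i)$ with intersection number $\pm\lk(\gamma,u)$. The value of $\delta\chi$ on this cone is $\chi(u)=\pm\lk(\beta_i,u)$. The signs do not depend on $u$, so $\delta\chi=(\pm\beta_0,\pm\beta_1)$. Since $\delta\chi$ vanishes in $H^2(N;\Z_n)$, we have $\pm\beta_0\pm\beta_1=ne$ for some $e\in H_2(N;\Z)$. Squaring gives
\[
A_1(\beta_1,\beta_1)-A_0(\beta_0,\beta_0)=\pm n^2\,e\cdot e .
\]
This proves invariance modulo $n$.

If $W$ is an oriented cobordism, then $\widehat W$ is oriented, so it is the regular zero set of a function $g\colon S^4\to\mathbb C$. Then $N=\{w^2=g\}\subset S^4\times\mathbb C$ has trivial normal bundle. Hence $N$ is spin and $e\cdot e$ is even, which proves invariance modulo $2n$. Taking $W=L\times I$ shows independence of all choices. Additivity follows by joining split Seifert surfaces with a tube, whose belt circle lies in the radical of $A$.
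\end{proof}

For $n$ even, write $L=L_s\cup L_t$ according to the conjugacy classes of the meridians, and set $\ell=\lk(L_s,L_t)$.

\begin{lemma}\label{lem:cong}
For $n=2m$, the number $\ell$ defines a homomorphism $\Cob_{D_n}(S^3)\to\Z$, and $\ell+m\kappa_n\equiv0\pmod4$.
\end{lemma}

\begin{proof}
The meridians of a connected surface are conjugate. An oriented colored cobordism therefore consists of disjoint cobordisms of $L_s$ and of $L_t$, and so it preserves $\ell$. Additivity is clear.

The homomorphism $D_n\to\Z_2$ with $s\mapsto0$ and $t\mapsto1$ sends $y$ to $1$. Its composite with $\rho$ is the mod $2$ linking number with $L_t$. Hence $[L_t]=\beta+2\gamma$ for some $\gamma\in H_1(S)$. Since $[L_s]=-[L_t]$ in $H_1(S)$,
\[
-2\ell=A([L_t],[L_t])=A(\beta,\beta)+4A(\beta,\gamma)+4A(\gamma,\gamma)\equiv A(\beta,\beta)\pmod 8,
\]
because $A(\beta,\gamma)$ and $A(\gamma,\gamma)$ are even. Now divide by $2$.
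\end{proof}

\begin{example}\label{ex:links}
We need three colored links.

(a) Let $\sT$ be the positive $(2,n)$-torus link, the closure of a braid whose two strands start with the colors $s$ and $t$. It bounds two disks joined by $n$ bands. A cycle crossing the $i$-th band $b_i$ times has square $-\sum b_i^2$ under $A$, and we may take $\beta=\pm(1,\dots,1,1-n)$. So $\kappa_n(\sT)=1-n$, as in \cite{BK}. For $n=2m$ we have $\ell(\sT)=m$.

(b) For $n=2m$, let $\sT'$ be $\sT$ with one component reversed. It bounds an annulus with $A=(n)$, and $\beta$ is the core. So $(\ell,\kappa_n)(\sT')=(-m,1)$.

(c) For $n$ even, consider the cover of $S^2$ with two positive branch points colored $s$ and two negative ones colored $t$. Let $\sH$ be its pullback under $\eta\colon S^3\to S^2$, branched along four Hopf fibers. We fix the sign of $\eta$ so that $\ell(\sH)=4$. The coloring lifts to the infinite dihedral group $\langle s\rangle*\langle t\rangle$, so we can choose $\beta$ with $A(\beta,\cdot)=0$. Thus $(\ell,\kappa_n)(\sH)=(4,0)$. If orientations are ignored, the cover of $S^2$ is null-cobordant, by two trivial arcs joining points of equal color. Hence $[\sH]=0$ in $\Cob^{\leftrightarrow}_{D_n}(S^3)$.
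\end{example}

\section{A finite model}\label{sec:model}

All the groups in \eqref{eq:X} lie in $U(2)$. Using the models $BG=EU(2)/G$, we get $X_n=EU(2)\times_{U(2)}F$, where $F=F_n$ is built as in \eqref{eq:X} from the homogeneous spaces $U(2)/G$. Put $M=U(2)/D_n$ and $Y=SU(2)/C$. Thus $Y=S^3$ for $n$ odd and $Y=\RP^3$ for $n$ even. Multiplication $SU(2)\times U_c\to U(2)$ is a diffeomorphism, so $U(2)/Z_c=Y\times S^1$ and $U(2)/\Gamma_c=Y$. Therefore
\[
F=M\cup\bigcup_{c\in R}(Y\times D^2),
\]
where the gluing maps $\phi_c\colon Y\times S^1\to M$ are coverings of degree $n/|C|$.

Let $f\colon S^3=SU(2)\to M\subset F$ be the orbit map. The loop space $\Omega X_n$ is the fiber of the orbit map $U(2)\to F$, and the universal cover of $U(2)$ is $SU(2)\times\mathbb R$. Hence, for $k\ge3$,
\begin{equation}\label{eq:fib}
\Cob_{D_n}(S^k)\cong\pi_k(X_n)\cong\pi_{k-1}(\fib f).
\end{equation}

\subsection{Homology and cohomology}

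The map $\det^2\colon M\to S^1$ is a bundle whose fiber is the lens space $\Lambda=SU(2)/\langle y\rangle$. The group $\pi_1(M)$ is the preimage of $D_n$ in the universal cover of $U(2)$:
\[
\pi_1(M)=\{(g,j)\in D_n\times\Z\mid\det g=(-1)^j\}=\langle y,\sigma\mid y^n=1,\ \sigma y\sigma^{-1}=y^{-1}\rangle,
\]
with $\sigma=(s,1)$. The maps $\phi_s$ and $\phi_t$ take the factor $S^1$ to $\sigma$ and to $\tau=(t,1)=\sigma y$ respectively, and they take $\pi_1(Y)$ to $C$. It follows that $F$ is simply connected.

The manifold $M$ is orientable, and the monodromy acts by $-1$ on $H_1(\Lambda)=\Z_n$. The Wang sequence gives
\[
H_1(M)=\Z\oplus(\Z_n/2\Z_n),\quad H_2(M)\cong\ker(2\colon\Z_n\to\Z_n),\quad H_3(M)=\Z[\Lambda],\quad H_4(M)=\Z .
\]
Moreover, $f_*[S^3]=n[\Lambda]$ and $H_j(F,M)=\bigoplus_{c\in R}H_{j-2}(Y)$.

\begin{proposition}\label{prop:odd}
For $n$ odd, $F\simeq S^3\vee P^5(n)$, and $f$ is $n$ times the inclusion of $S^3$.
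\end{proposition}

\begin{proof}
The map $H_2(F,M)\to H_1(M)$ is an isomorphism, and $H_5(F,M)\to H_4(M)$ is multiplication by $n$. So the reduced homology of $F$ consists of $H_3=\Z[\Lambda]$ and $H_4=\Z_n$. By \cite[Proposition~4C.1]{H}, $F\simeq(S^3\vee S^4)\cup e^5$. Writing $\iota_j$ for the inclusion of $S^j$, the attaching map is $n\iota_4+\epsilon$ with $\epsilon\in\pi_4(S^3)=\Z_2$. This equals $n(\iota_4+\epsilon)$, so it suffices to replace $\iota_4$ by $\iota_4+\epsilon$. The claim about $f$ follows from the Hurewicz theorem.
\end{proof}

For the rest of this section, $n=2m$.

\begin{lemma}\label{lem:hom}
The groups $H_j(F)$ for $j=2,3,4,5$ are $\Z,\Z,\Z_m,\Z$. A generator of $H_2(F)$ maps to $(2,-2)\in H_2(F,M)=\Z^2$, and $[\Lambda]$ is twice a generator of $H_3(F)$.
\end{lemma}

\begin{proof}
We use the exact sequence of $(F,M)$. We have $H_4(F,M)=0$, and $H_5(F,M)=\Z^2\to H_4(M)$ is $(m,m)$. This gives $H_4$ and $H_5$. The torus $\phi_c(\RP^1\times S^1)$ meets $\Lambda$ in the loop $y^m$. So each summand of $H_3(F,M)=\Z_2^2$ maps isomorphically to $H_2(M)=\Z_2$. Hence $H_2(F)$ is the kernel of the map $\Z^2\to H_1(M)$ given by $\sigma$ and $\tau$, which is generated by $(2,-2)$. We also obtain an extension
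\[
0\to\Z[\Lambda]\to H_3(F)\to\Z_2\to0 .
\]
It remains to show that $[\Lambda]$ is divisible by $2$, that is, that it vanishes in $H_3(F;\Z_2)$.

The classes $w_c=\phi_{c*}[\RP^2\times S^1]\in H_3(M;\Z_2)$ vanish in $F$. We claim that $w_s+w_t=[\Lambda]$, and check this by intersecting with loops. The full preimage of the loop $y$ under $\phi_c$ is a single loop representing $y^m$, the generator of $\pi_1(\RP^3)$. So $w_s\cdot y=w_t\cdot y=1$. Some element of $O(2)$ exchanges $s$ and $t$ by conjugation. The induced diffeomorphism of $M$ exchanges $\sigma$ with $\tau$ and $w_s$ with $w_t$. Thus
\[
w_s\cdot\sigma=w_t\cdot\tau=w_t\cdot\sigma+1 .
\]
So $w_s+w_t$ pairs to $0$ with $y$ and to $1$ with $\sigma$, as does $[\Lambda]$. The claim follows from Poincar\'e duality.
\end{proof}

Let $x_2\in H^2(F)\cong\Z$ and $x_3\in H^3(F)\cong\Z$ be dual to these generators.

\begin{lemma}\label{lem:cup}
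The class $x_2x_3$ vanishes modulo $m$ and takes the value $\pm m$ on a generator of $H_5(F)$. If $m$ is even, then $Sq^2x_3=0$ in $H^5(F;\Z_2)$.
\end{lemma}

\begin{proof}
Let $F^c=M\cup_{\phi_c}(Y\times D^2)\subset F$, and let $\mu_c$ be the top cohomology class of $(Y\times D^2,Y\times S^1)$. With suitable orientations,
\[
H^5(F)=(\Z\mu_s\oplus\Z\mu_t)/\langle m\mu_s+m\mu_t\rangle,\qquad H^5(F^c)=\Z\mu_c/\langle m\mu_c\rangle .
\]
So for every divisor $d$ of $m$, restriction to $F^s\sqcup F^t$ is injective on $H^5(F;\Z_d)$.

The sequence of $(F^c,M)$ gives $H_1(F^c)=\Z_2$, $H_2(F^c)=0$ and $H_3(F^c)=\Z[\Lambda]$. Hence the restriction of $x_2$ to $F^c$ is killed by $2$. The restriction of $x_3$ is divisible by $2$, since $x_3[\Lambda]=2$. So $x_2x_3$ and $Sq^2x_3$ both restrict to zero. Taking $d=m$, and $d=2$ when $m$ is even, gives the two vanishing statements.

By Lemma~\ref{lem:hom}, the Thom class of the copy of $Y\times D^2$ indexed by $s$ maps to $2x_2\in H^2(F)$. Also $x_3[Y]=2m$, because $Y$ covers $\Lambda$ with degree $m$. So $2x_2x_3=\pm2m\mu_s$. Since $\mu_s$ generates $H^5(F)$ modulo torsion, the remaining statement follows.
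\end{proof}

\subsection{Attaching maps}

Let $\iota_j$ be the inclusion of $S^j$ in $S^2\vee S^3\vee S^4$, and let $h=\iota_2\eta$. By Hilton's theorem, this wedge has
\[
\pi_3=\Z\iota_3\oplus\Z h,\qquad \pi_4=\Z\iota_4\oplus\Z[\iota_2,\iota_3]\oplus\Z_2\,\iota_3\eta\oplus\Z_2\,h\eta .
\]

\begin{proposition}\label{prop:cells}
There is an equivalence $F\simeq(S^2\vee S^3\vee S^4)\cup_{\alpha_1}e^5\cup_{\alpha_2}e^5$ with
\[
\alpha_1=m\iota_4+\epsilon_1,\qquad\alpha_2=m[\iota_2,\iota_3]+\epsilon_2,\qquad 2\epsilon_1=2\epsilon_2=0 .
\]
If $m$ is even, then $\epsilon_1,\epsilon_2\in\{0,h\eta\}$. The image of $h$ in $\pi_3(X_n)$ is $[\sH]$, and
\begin{equation}\label{eq:f}
f=4m\,\iota_3-m\,\ell(\iota_3)\,h,
\end{equation}
where $\ell$ is evaluated through $\pi_3(F)\to\pi_3(X_n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hom} and \cite[Proposition~4C.1]{H}, $F$ has a model with one cell in each of the dimensions $0,2,3,4$ and two $5$-cells. The only nonzero cellular boundary is that of the first $5$-cell, which is $m$ times the $4$-cell. (For $m=1$ we add a cancelling pair of cells.) The $3$-skeleton is $S^2\vee S^3$, and the $4$-cell is attached by a multiple of $h$. This multiple is detected by $x_2^2$, which lies in $H^4(F)=0$. So the $4$-skeleton is $S^2\vee S^3\vee S^4$.

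Modulo torsion, the attaching maps are $m\iota_4+a[\iota_2,\iota_3]$ and $b[\iota_2,\iota_3]$. The cellular cochain $\pm(a,b)$ represents $x_2x_3$. By Lemma~\ref{lem:cup}, $m$ divides $a$ and $b=\pm m$. Replace $\iota_4$ by $\iota_4+(a/m)[\iota_2,\iota_3]$, and reorient the second cell if needed. This gives the stated form. When $m$ is even, the mod $2$ cellular differentials vanish and $Sq^2x_3$ records the coefficients of $\iota_3\eta$ in $\epsilon_1$ and $\epsilon_2$. These are zero by Lemma~\ref{lem:cup}.

The fibration $F\to X_n\to BU(2)$ shows that $H_2(X_n)=\pi_2(X_n)\cong\Z^2$. The map $H_2(X_n)\to H_2(X_n,BD_n)=\Z^2$ counts the branch points of the two types with sign. Its kernel is a quotient of the finite group $H_2(D_n)$, so it is injective. Thus the image of $\iota_2$ is the only class in $\pi_2(X_n)$ with counts $(2,-2)$. It is therefore the cover of $S^2$ in Example~\ref{ex:links}(c), and $h$ maps to $[\sH]$.

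Finally, $f_*[S^3]=n[\Lambda]$ is $4m$ times the generator of $H_3(F)$, so $f=4m\iota_3+jh$ for some $j$. Since $f$ dies in $X_n$, applying $\ell$ gives $4m\,\ell(\iota_3)+4j=0$.
\end{proof}

As $f$ has infinite order, the homotopy sequence of $F\to X_n\to BU(2)$ yields
\begin{equation}\label{eq:low}
\pi_3(X_n)=\pi_3(F)/\langle f\rangle,\qquad\pi_4(X_n)=\pi_4(F)/\langle f\eta\rangle .
\end{equation}

\begin{proposition}\label{prop:normal}
If $8\mid n$, the equivalence of Proposition~\ref{prop:cells} can be chosen so that
\[
\alpha_1=m\iota_4,\qquad\alpha_2=m[\iota_2,\iota_3],\qquad f=2n\,\iota_3 .
\]
For every even $n$, the same holds after localizing away from $2$.
\end{proposition}

\begin{proof}
We first look at $n=4$. There both coefficients in \eqref{eq:f} are even, so $f\eta=0$. By \eqref{eq:low},
\[
\pi_4(X_4)=\pi_4(S^2\vee S^3\vee S^4)\big/\big\langle\,2\iota_4+\epsilon_1,\ 2[\iota_2,\iota_3]+\epsilon_2\,\big\rangle .
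\]
This group is killed by $4$. The two relations are independent modulo torsion, so $h\eta\ne0$ in $\pi_4(X_4)$.

Now let $8\mid n$, and consider $F_n\to X_n\to X_4$. The second map preserves the counts of branch points. So the composite takes $\iota_2$ to $\iota_2$, and hence $h\eta$ to $h\eta\neq0$. In $\pi_4(F_n)$, each $\epsilon_i$ is divisible by $m$, and thus by $4$. It therefore maps to zero in $\pi_4(X_4)$. Since $\epsilon_i\in\{0,h\eta\}$, we conclude that $\epsilon_1=\epsilon_2=0$.

By Lemma~\ref{lem:cong}, $\ell(\iota_3)$ is divisible by $4$. Replace $\iota_3$ by $\iota_3-\frac14\ell(\iota_3)h$. Then \eqref{eq:f} becomes $f=2n\iota_3$. The element $m[\iota_2,\iota_3]$ is unchanged, because $[\iota_2,h]\in\pi_4(S^2)=\Z_2$.

Away from $2$, the $\epsilon_i$ and $[\iota_2,h]$ vanish, and the same replacement is available for every even $n$.
\end{proof}

The prime $2$ in the remaining cases is handled by a different fibration.

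\begin{lemma}\label{lem:small}
For $k\ge3$, $\pi_k(X_2)\cong\pi_k(S^3)$ and $\pi_k(X_4)\cong\pi_k(S^3\vee P^3(2))$.
\end{lemma}

\begin{proof}
For $n=2$, all the groups in \eqref{eq:X} lie in the torus $T^2=U_s\times U_t$, and $Z_s=Z_t=D_2$. The fiber of $X_2\to BT^2$ is the double mapping cylinder of the two projections $T^2/\Gamma_s\leftarrow T^2/D_2\to T^2/\Gamma_t$. This is $S^1*S^1=S^3$. Since $\pi_k(BT^2)=0$ for $k\ge3$, the first claim follows.

For $n=4$, the central subgroup $C$ acts trivially on $F$. Let $X'$ be the Borel construction of $U(2)/C$ on $F$. The map $X_4\to X'$ has fiber $BC$, so it is an isomorphism on $\pi_k$ for $k\ge3$. The space $X'$ is built as in \eqref{eq:X} from the groups
\[
D_4/C=\langle s\rangle\times\langle t\rangle,\qquad Z_c/C=\langle c\rangle,\qquad\Gamma_c/C=U_c .
\]
These embed compatibly in the abstract product $T^2=U_s\times U_t$. The fiber of $X'\to BT^2$ is the torus $T^2/\langle s,t\rangle$ with two solid tori attached by double covers of their boundaries. The two meridians go to the two standard circles of the torus. The torus together with two meridian disks is homotopy equivalent to $S^2$, and each of the two remaining $3$-cells is attached with degree $\pm2$. So the fiber is equivalent to $P^3(2)\vee S^3$.
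\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $n$ be odd. By (F2), the fiber of the pinch map $S^3\vee P^5(n)\to S^3$ is $\cP_n$. The result follows from \eqref{eq:fib}, Proposition~\ref{prop:odd} and Lemma~\ref{lem:split}.

Next let $8\mid n$, and use the model of Proposition~\ref{prop:normal}. The pinch map from the $4$-skeleton to $S^3$ kills $\alpha_1$ and $\alpha_2$, so it extends to a retraction $p\colon F\to S^3$. By \eqref{eq:fib} and Lemma~\ref{lem:split},
\[
\Cob_{D_n}(S^k)\cong\pi_k(S^3;\Z_{2n})\oplus\pi_k(\fib p).
\]
The space $F$ is the homotopy pushout of
\[
S^3\xleftarrow{\ \text{pinch}\ }(S^4\vee S^4)\vee S^3\xrightarrow{\ (\alpha_1,\alpha_2,\iota_3)\ }(S^2\vee S^4)\vee S^3 .
\]
By (F1) and (F2), $\fib p$ is the mapping cone of the induced map of fibers over $S^3$,
\[
\theta\colon\bigvee_{j\ge0}(S^{2j+4}\vee S^{2j+4})\longrightarrow\bigvee_{j\ge0}(S^{2j+2}\vee S^{2j+4}).
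\]
Write $\mathrm{ad}(x)=[x,\iota_3]$. The spheres of the target map to $S^2\vee S^4\vee S^3$ by $\mathrm{ad}^j(\iota_2)$ and $\mathrm{ad}^j(\iota_4)$. This map is injective on homotopy groups, since the pinch map has a section. By naturality and bilinearity, the spheres of the source map to
\[
\mathrm{ad}^j(\alpha_1)=m\,\mathrm{ad}^j(\iota_4),\qquad\mathrm{ad}^j(\alpha_2)=m\,\mathrm{ad}^{j+1}(\iota_2).
\]
Hence $\theta$ is a wedge of degree $m$ maps, one onto each sphere of the target other than $S^2$. Therefore
\[
\fib p\simeq S^2\vee K,\qquad K=\cP_m\vee\cP_m .
\]
Pull back the Hopf bundle along $S^2\vee K\to S^2$. The total space $S^3\cup_{S^1}(K\times S^1)$ has the same $\pi_k$ as $\fib p$ for $k\ge3$. The circle is null-homotopic in $S^3$ and $K$ is a suspension, so this space is equivalent to $S^3\vee K\vee\Sigma K=S^3\vee\cQ_m$. This proves the last line of the theorem.

Finally, let $n=2q$ or $n=4q$ with $q$ odd. By Proposition~\ref{prop:normal}, the argument just given applies after inverting $2$. There it yields the stated formulas, because $S^3\{2n\}$, $\cQ_m$ and $P^3(2)$ become equivalent to $S^3\{q\}$, $\cQ_q$ and a point. At the prime $2$, the spaces $S^3\{q\}$ and $\cQ_q$ are contractible, and the formulas follow from Lemmas~\ref{lem:two} and~\ref{lem:small}. All the groups are finitely generated, so the formulas hold integrally. The finiteness statement follows by tensoring with $\mathbb Q$.
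\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
For $k=3,4,5$, the groups $\pi_k(S^3;\Z_d)$ are $\Z_d,0,0$ if $d$ is odd, and $\Z_d,\Z_2,\Z_2^2$ if $4\mid d$. This follows from the universal coefficient sequence, which splits in these cases. In the same range the groups of $S^3$ are $\Z,\Z_2,\Z_2$, those of $P^5(q)$ are $0,\Z_q,\Z_q\otimes\Z_2$, and those of $P^6(q)$ are $0,0,\Z_q$. Those of $P^3(2)$ are $\Z_4,\Z_4,\Z_2^3$ by \cite{W}.

By the Hilton--Milnor theorem, the only cross terms in this range come from $S^3\vee P^3(2)$. They are the homotopy groups of $P^5(2)$ and the group $\pi_5(\Sigma^3\RP^2\wedge\RP^2)=\Z_2$. Adding these contributions gives the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $n=2m$. By \eqref{eq:f} and \eqref{eq:low}, the quotient $\Cob_{D_n}(S^3)/\langle[\sH]\rangle$ is cyclic of order $2n$. Since $\kappa_n(\sH)=0$ and $\kappa_n(\sT')=1$, the invariant $\kappa_n$ maps this quotient isomorphically onto $\Z_{2n}$. Thus $\sT'$ and $\sH$ generate, and $\ker\kappa_n=\langle[\sH]\rangle$. As $\ell(\sH)=4$, the pair $(\ell,\kappa_n)$ is injective. Its image is generated by $(-m,1)$ and $(4,0)$, which gives the stated subgroup and the stated relation.

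The forgetful map $\Cob_{D_n}(S^3)\to\Cob^{\leftrightarrow}_{D_n}(S^3)$ is onto, since every link can be oriented. For $n$ even it kills $[\sH]$ and $[\sT']-[\sT]$, and the latter has $\kappa_n=n$. So the target has at most $n$ elements. For $n$ odd the same bound follows from Corollary~\ref{cor:table}. By Lemma~\ref{lem:kappa}, $\kappa_n$ reduces to a homomorphism $\Cob^{\leftrightarrow}_{D_n}(S^3)\to\Z_n$. It takes $\sT$ to $1$, and is therefore an isomorphism.
\end{proof}

\section{Non-orientable branch sets in higher dimensions}\label{sec:nonor}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $k\ge3$, the first mod $2$ homology of the complement of a branch set in $S^k$ or $S^k\times I$ has the meridians of the components as a basis. So a $D_1$-cover is just a submanifold of codimension two, and a $D_2$-cover is an ordered pair of disjoint such submanifolds. The last sentence of the theorem is thus the classical Pontryagin--Thom theorem.

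The second summand in the displayed formula is finite of odd order. So the formula holds at the prime $2$ by Lemma~\ref{lem:two}. It remains to prove it after inverting $2$.

Embed $D_n$ in $SO(3)$ by $g\mapsto g\oplus\det g$. Build spaces $X^\flat$ and $X^\sharp$ as in \eqref{eq:X} from the diagrams
\[
BD_n\leftarrow B\langle c\rangle\to BO(2)\qquad\text{and}\qquad BD_n\leftarrow B\langle c\rangle\to BSO(3),
\]
where $c\mapsto-I\in O(2)$. Sending $c$ to $(-I,1)\in V\times C$ gives a map $X^\flat\to X_n^{\leftrightarrow}$. Identifying $O(2)$ with the centralizer of $c$ in $SO(3)$ gives a map $X^\flat\to X^\sharp$. Finite $2$-groups are $\Z[\frac12]$-acyclic, and $BO(2)\to BSO(3)$ is a $\Z[\frac12]$-homology equivalence. So both maps are $\Z[\frac12]$-homology equivalences. Their targets are simply connected, and hence so is their homotopy pushout. After inverting $2$, both $X_n^{\leftrightarrow}$ and $X^\sharp$ are equivalent to this pushout.

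The natural bundle $X^\sharp\to BSO(3)$ has a section, so
\[
\pi_k(X^\sharp)\cong\pi_k(BSO(3))\oplus\pi_k(\Phi).
\]
Here the fiber $\Phi$ is $SO(3)/D_n$ with a cone attached along the $n$-fold covering $SO(3)/\langle c\rangle\to SO(3)/D_n$ for each $c\in R$. It is simply connected, by van Kampen's theorem. The $3$-manifolds involved have first homology of order $4$, so they are $\Z[\frac12]$-homology spheres. With $\Z[\frac12]$ coefficients, the reduced homology of $\Phi$ is therefore $\Z_q$ in degree $3$ and free of rank $|R|-1$ in degree $4$. By the Hurewicz theorem, after inverting $2$ we have $\Phi\simeq P^4(q)$ if $r=0$, and $\Phi\simeq P^4(q)\vee S^4$ if $r\ge1$. By (F2),
\[
\pi_k(P^4(q)\vee S^4)\cong\pi_k(S^4)\oplus\pi_k\Bigl(\bigvee_{j\ge1}P^{3j+1}(q)\Bigr).
\]
Comparing with the case $q=1$ gives the formula after inverting $2$.
\end{proof}

\end{document}
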